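\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Envelopes of Holomorphy of Matsuki Dual Orbits \\
in Complex Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remk}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
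\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}
\maketitle

\begin{abstract}
Let $Z=G/Q$ be a complex flag manifold, $G_0$ a real form of $G$, and $K$ the
complexification of a maximal compact subgroup of $G_0$. Matsuki duality pairs
each $G_0$--orbit $\gamma\subset Z$ with a $K$--orbit $\kappa$ so that
$M=\gamma\cap\kappa$ is non--empty and compact. We determine the envelopes of
holomorphy of $M$, $\gamma$ and $\kappa$ for every real form, every flag
manifold and every dual pair. They are built from real and complex flag
manifolds and from the rank strata attached to bounded symmetric domains. They
satisfy $\wh M=\wh\gamma\cap\wh\kappa$, and they can have many sheets over $Z$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex semisimple group, $G_0$ a connected real form,
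$K_0\subset G_0$ a maximal compact subgroup and $K\subset G$ its
complexification. Both $G_0$ and $K$ have finitely many orbits on a flag
manifold $Z=G/Q$. Matsuki duality \cite{Ma} arranges them in pairs
$(\gamma,\kappa)$ for which $M=\gamma\cap\kappa$ is a single $K_0$--orbit. We
call $M$ a {\it Matsuki orbit}. Our problem is to find the functions that are
holomorphic near $M$ in $Z$, and the largest set to which all of them continue.

A first example is $G_0=SU(2,1)$ on $\PP_2(\C)$, with $\gamma=M$ the unit
sphere in $\C^2$ and $\kappa=\C^2\setminus\{0\}$. By Hartogs' theorem the
envelope of $M$ is the closed ball and that of $\kappa$ is $\C^2$.

In general the answer is not a subset of $Z$. Let $G_0=SL_5(\R)$ act on the
flags $P\subset H\subset\C^5$ with $\dim P=2$ and $\dim H=4$. Those for which
$P$ is isotropic for $\sum z_i^2$ and $H=P+\overline P$ form a Matsuki orbit
$M$. For a real hyperplane $H$, the Grassmannian $F$ of planes in $H$ meets $M$
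in two projective lines. Holomorphic functions on $F$ near either line are
constant, so they continue to all of $F$. On the other hand $P$ orients $H$ and
thus selects a unit normal vector. This vector extends holomorphically to a
neighborhood of $M$, and it takes opposite values on the two lines. So the
envelope contains two copies of $F$.

Several cases of the problem are known. If $\gamma$ is open, then $M=\kappa$
is its base cycle. The holomorphic functions on $\gamma$ were then determined by
Wolf \cite{W1}; see also \cite{FHW}. For lower--dimensional $\gamma$, global CR
functions are studied in \cite{A}, and meromorphic extension under
pseudoconcavity assumptions in \cite{AHNP}. Kaup and Zaitsev \cite{KZ} computed
the polynomial hulls of the $K_0$--orbits in the ambient vector space of a
bounded symmetric domain, and proved extension theorems for their CR functions.

The closest work is that of Ullah \cite{U}, who poses the problem of functions
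and hulls for Matsuki orbits in a general flag manifold and solves it for
$SU(p,q)$ acting on Grassmannians. For general $G_0$, Ullah shows that there are
non--constant functions near $M$ if some $K$--stable divisor misses $\kappa$.
The converse is proved there under a connectedness hypothesis on isotropy
groups, which fails for instance for $SL_3(\R)$ on full flags.

Here we solve the problem for all $G_0$, $Z$ and $M$, and at the same time for
$\gamma$ and $\kappa$. From the isotropy algebra at one point of $M$ we
construct a finitely sheeted domain $\Omega$ over $Z$ and a bundle
$\Omega\to\cA$ of flag manifolds over a smooth affine variety. The three
envelopes are the preimages of explicit subsets of $\cA$, and
\[
\wh M=\wh\gamma\cap\wh\kappa
\]
(Theorem \ref{main}). Meromorphic functions and sections of holomorphic vector
bundles on $Z$ extend to the same sets. As a consequence the divisor criterion
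of \cite{U} holds with no hypothesis (Corollary \ref{liouville}). All functions
in this paper are defined on neighborhoods in $Z$. We do not treat the intrinsic
CR functions of $M$, about which \cite{U} also asks.

We proceed as follows. In \S\ref{basics} we collect facts on domains spread over
$Z$. The candidates for the envelopes are constructed in \S\ref{candidates},
where we also show that they cannot be enlarged. In \S\ref{paths} we prove that
certain paths lift to every invariant pseudoconvex domain, and we use them to
settle the essential case. The main theorem and its corollaries are in
\S\ref{results}.

\section{Basics of Domains over Flag Manifolds}\label{basics}

Let $\tau$ be conjugation of $\fg$ over $\fg_0$, and let $\theta$ be the complex
linear Cartan involution, with eigenspace decomposition $\fg=\fk+\fs$. Put
$\xi^*=-\tau\theta\xi$. We use the Hermitian product
$\langle\xi,\eta\rangle=\operatorname{tr}(\ad\xi\,\ad\eta^*)$ on $\fg$, and a
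metric on $Z$ invariant under the compact real form $G_u\supset K_0$ defined by
$\tau\theta$. The isotropy algebra at $z\in Z$ is $\fq_z$.

\topic{Lifts and envelopes.}

A {\it domain} over $Z$ is a connected Hausdorff complex manifold $X$ with a
locally biholomorphic map $p:X\to Z$. It is {\it locally Stein} if every point
of $Z$ has a neighborhood with Stein preimage. Lifts to $X$ are always
continuous, and a {\it section} over a subset of $Z$ is a lift of its inclusion.
We use the following standard facts.
\begin{itemize}
\item[(L1)] Two lifts of a map on a connected space coincide if they agree at
one point.
\item[(L2)] Let $C$ be compact and connected and let $\Phi:T\times C\to Z$ be
continuous. A lift on a slice $\{t\}\times C$ extends to $T'\times C$ for a
neighborhood $T'$ of $t$. Hence lifts on all the slices form a lift of $\Phi$,
provided that their values at one fixed $c\in C$ depend continuously on $t$.
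\end{itemize}

\begin{defn}
Let $O\subset Z$ be connected. Let $\varpi:\Omega\to Z$ be a domain with a
section over $O$, by which we regard $O$ as a subset of $\Omega$. A connected
set $\wh O$ with $O\subset\wh O\subset\Omega$ is the {\it envelope} of $O$ if
\begin{itemize}
\item[(E1)] for every locally Stein domain $X\to Z$, every section $O\to X$
extends to a lift $\wh O\to X$ of $\varpi$, and
\item[(E2)] $\wh O$ is the intersection of a non--empty family of subdomains of
$\Omega$ which are locally Stein over $Z$.
\end{itemize}
\end{defn}

Two envelopes of $O$ map to each other by (E1) and (E2), and the maps are
mutually inverse by (L1). So the envelope is unique.

To see the meaning of (E1), take the sheaf of meromorphic functions on $Z$, or
the sheaf of sections of a holomorphic vector bundle on $Z$. The components of
its \'etale space are locally Stein domains, by the theorems of Cartan--Thullen,
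Levi and Oka (see \cite{JP}). A section of a sheaf over a subset of a manifold
extends to a neighborhood. Thus (E1) implies that such functions or sections,
if defined near $O$ in $Z$, continue to a neighborhood of $\wh O$ in $\Omega$.

\topic{Gauges.}

A {\it gauge} on a domain $X$ is a function $\delta:X\to(0,\infty)$ such that
\begin{itemize}
\item[(G1)] $-\log\delta$ is plurisubharmonic and locally Lipschitz, and
\item[(G2)] for each $\varepsilon>0$ there is $\varepsilon'>0$ such that every
$x$ with $\delta(x)\ge\varepsilon$ lies on a section over the closed ball of
radius $\varepsilon'$ about $p(x)$.
\end{itemize}
Condition (G2) has two immediate consequences. First, given a path on $[0,T]$,
a lift on $[0,T)$ extends to $T$ if $\delta$ is bounded away from $0$ on it.
Second, if $C\subset Z$ is a compact, connected, simply connected submanifold,
then a component of $p^{-1}(C)$ on which $\delta$ is constant maps
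isomorphically onto $C$.

The next lemma uses the boundary distance of Hirschowitz \cite{H1}.

\begin{lem}\label{gauge}
Every locally Stein domain over $Z$ has a gauge.
\end{lem}

\begin{proof}
Let $d(x)$ be the supremum of the $r$ for which $\xi\mapsto\exp(\xi)p(x)$,
$\|\xi\|<r$, has a lift with $0\mapsto x$. For a coordinate ball $U\subset X$
the manifold
\[
\{(x,\xi,y)\in U\times\fg\times X:\ \exp(\xi)p(x)=p(y)\}
\]
is unramified and locally Stein over $U\times\fg$. By Oka's theorem its
components are Stein. Now $d(x)$ is its boundary distance at $(x,0,x)$ in the
directions of $\fg$. So $-\log d$ is plurisubharmonic or identically $-\infty$.

Choose $r_0,c>0$ such that $\exp\xi\exp\eta=\exp\xi'$, with $\xi'$ continuous in
$(\xi,\eta)$ and $\|\xi'-\xi\|\le c\|\eta\|$, whenever
$\|\xi\|,\|\eta\|\le r_0$. Put $\delta=\min(d,r_0)$. For small $\eta$ we have
$\delta(\exp(\eta)x)\ge\delta(x)-c\|\eta\|$, where $G$ acts locally on $X$
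through $p$. This gives (G1). For (G2), restrict the lift to a small ball in
$\fq_{p(x)}^\perp$ and use the transitivity of $G_u$.
\end{proof}

By a {\it $K_0$--domain} we mean a domain with an action of $K_0$ covering the
action on $Z$, together with a $K_0$--invariant gauge.

\begin{lem}\label{symmetrize}
Let $X$ be locally Stein and let $s$ be a section over a $K_0$--orbit $M$. Then
some subdomain of $X$ containing $s(M)$ is a $K_0$--domain.
\end{lem}

\begin{proof}
Consider the $x\in X$ for which $k\mapsto kp(x)$ has a lift on $K_0$ with
$1\mapsto x$, and write this lift as $k\mapsto kx$. By (L1) and (L2) these points
form an open set on which $K_0$ acts. Let $X^\sharp$ be the component containing
$s(M)$. Take a gauge $\delta$ on $X$ and put
$\delta^\sharp(x)=\min_{k}\delta(kx)$. Then $-\log\delta^\sharp$ is the supremum
of a locally uniformly Lipschitz family of plurisubharmonic functions, so (G1)
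holds.

Let $\delta^\sharp(x)\ge\varepsilon$ and let $B$ be the closed
$\varepsilon'$--ball about $p(x)$. The action map $K_0\times B\to Z$ lifts
through $kx$ on each slice $\{k\}\times B$. By (L2) it lifts on $K_0\times B$.
Hence the section over $B$ through $x$ lies in $X^\sharp$, which gives (G2).
\end{proof}

\topic{Rational curves.}

For domains with a plurisubharmonic exhaustion, results stronger than the next
one are in \cite{H2} and \cite{GMO}. A gauge need not give an exhaustion, so we
include a proof.

\begin{prop}\label{reduce}
Let $X$ be a $K_0$--domain over $Z$. There are an equivariant projection
$Z\to Z'$ onto a flag manifold of $G$, possibly a point, and a $K_0$--domain $X'$
over $Z'$ containing no rational curve, such that $X=X'\times_{Z'}Z$.
\end{prop}

\begin{proof}
Suppose that $\phi:\PP_1\to X$ is holomorphic and non--constant. We claim that if
$g\in G$, $\zeta\in\PP_1$ and $x\in X$ satisfy $gp\phi(\zeta)=p(x)$, then the
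curve $gp\phi$ has a lift with $\zeta\mapsto x$.

Join $\phi(\zeta)$ to $x$ by a path $x_t$. Parabolic subgroups are connected, so
there is a path $g_t$ from $1$ to $g$ with $g_tp\phi(\zeta)=p(x_t)$. We lift the
homotopy $g_tp\phi$, starting from $\phi$. By (L2) the interval on which this is
possible is open in $[0,1]$. By the maximum principle $\delta$ equals
$\delta(x_t)$ on the lifted curve at time $t$. So the interval is closed, by (G2)
and (L2), and the claim follows.

Call two points of $Z$ equivalent if they are joined by a chain of curves
$gp\phi(\PP_1)$. This relation is $G$--invariant. The class of $z$ is therefore
the orbit of a subgroup that properly contains the isotropy group of $z$, and
every such subgroup is parabolic. So the classes are the fibers of an equivariant
projection $Z\to Z_1$ with $\dim Z_1<\dim Z$.

Let $C$ be a fiber and $z\in C$. Chains lift by the claim, and $\delta$ is
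constant on each lifted chain. Hence $\delta(p^{-1}(C))=\delta(p^{-1}(z))$. This
set is countable by the Poincar\'e--Volterra theorem. Thus $\delta$ is constant
on each component of $p^{-1}(C)$, and each component is a section over $C$. By
(L2) it extends to a section over the preimage of a ball in $Z_1$.

It follows that these components are the points of a domain $X_1$ over $Z_1$ with
$X=X_1\times_{Z_1}Z$. The action and the gauge descend to $X_1$. Now apply
induction on $\dim Z$.
\end{proof}

\section{An Explicit Description of the Envelopes}\label{candidates}

A point $z\in Z$ is a {\it Matsuki point} if $\fq_z$ contains a Cartan subalgebra
$\fh$ that is stable under $\tau$ and $\theta$. We then write $\fh=\ft+\fa$ with
$\ft\subset\fk$ and $\fa\subset\fs$. The roots are real on $i\ft_0+\fa_0$. We use
duality in the following form (\cite{Ma}, \cite{BL}, \cite{FHW}). Each
$G_0$--orbit and each $K$--orbit contains exactly one $K_0$--orbit of Matsuki
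points. Two orbits $\gamma$ and $\kappa$ are dual when they contain the same one,
$M$, and then $M=\gamma\cap\kappa$.

As in \cite{AMN}, we call $z$ {\it fundamental} if $\fq_z$ lies in no proper
$\tau$--stable parabolic subalgebra. There are only finitely many equivariant
projections of $Z$. So the points that are not fundamental form a closed
$G_0$--invariant set.

\topic{Hermitian factors.}

For the moment let $\fg_0$ be simple, non--compact and of Hermitian type. Then
$\fs=\fs^++\fs^-$, where the labels $\pm$ can be assigned in two ways. Given a
labeling, let $Y$ be the flag manifold whose base point $o$ has isotropy algebra
$\fk+\fs^-$. We embed $\fs^+$ in $Y$ by $v\mapsto\exp(v)o$. The group $K$ acts
linearly on this open set.

Let $\psi_1,\dots,\psi_n$ be Harish-Chandra's strongly orthogonal roots for a
Cartan subalgebra in $\fk$. Choose root vectors $e_i\in\fs^+$ such that
$H_i=[e_i,e_i^*]$ is the coroot of $\psi_i$. Every $v\in\fs^+$ is
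$K_0$--conjugate to a unique $\sum t_i(v)e_i$ with
$t_1(v)\ge\dots\ge t_n(v)\ge0$. Put $t_{n+1}=0$ and $o_r=e_1+\dots+e_r$. We need
the following classical facts.
\begin{itemize}
\item[(H1)] (\cite{W2}, \cite{L}) The domain $\cB=G_0o=\{t_1<1\}$ is convex. Its
closure is the union of the orbits $G_0o_r=\{t_1=\dots=t_r=1>t_{r+1}\}$ for
$0\le r\le n$. Each $o_r$ is a partial Cayley transform of $o$, and so is a
Matsuki point. The closure of $Ko_r$ in $\fs^+$ is the algebraic set
$\{t_{r+1}=0\}$.
\item[(H2)] (\cite{Mo}, \cite{KW}) On the span of the $H_i$, every root of $\fs^+$
restricts to some $\frac12(\psi_i+\psi_j)$ or $\frac12\psi_i$. Each
$\frac12(\psi_i-\psi_j)$, $i\ne j$, is the restriction of a root of $\fk$. If
$\cB$ is not of tube type, so is each $\frac12\psi_i$. If $\cB$ is of tube type,
then $\fq_{o_n}$ is $\tau$--stable.
\item[(H3)] (\cite{Ko}) Scale the Hermitian product on $\fs^+$ so that the $e_i$
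are orthonormal. Then $\re\langle v,o_i\rangle\le t_1(v)+\dots+t_i(v)$.
\end{itemize}
Define
\begin{equation}\label{strata}
V^r_\gamma=\{t_1\le1,\ t_{r+1}<1\},\qquad V^r_\kappa=\{t_{r+1}=0\},\qquad
V^r_M=V^r_\gamma\cap V^r_\kappa .
\end{equation}
These sets are star--shaped about $0$. By (H1) we have
$V^r_M=\overline\cB\cap V^r_\kappa$ and $V^r_\gamma=G_0V^r_M$.

\begin{defn}
Let $\fg_0$ be simple. A fundamental Matsuki point $z\in Z$ is of {\it holomorphic
type} if $\fg_0$ is non--compact Hermitian and, for some labeling, there is an
equivariant map $\pi:Z\to Y$ with $\pi(z)\in\overline\cB$. In that case $\pi(z)$
is a Matsuki point, so $\pi(z)\in K_0o_r$ for a unique $r$, the {\it rank} of $z$.
\end{defn}

An equivariant map between two flag manifolds is unique if it exists. The
labeling is unique as well.

\begin{lem}\label{label}
A fundamental Matsuki point is of holomorphic type for at most one labeling.
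\end{lem}

\begin{proof}
Otherwise $z$ has images $w_\pm\in\fs^\pm\subset Y_\pm$. Let $\lambda_\pm$ be the
weight of $\fh$ on $\det T_{w_\pm}Y_\pm$. The roots of $\fq_{w_\pm}$ are the
$\alpha$ with $(\alpha,\lambda_\pm)\le0$. Both weights are non--zero and
antidominant for a Borel subalgebra between $\fh$ and $\fq_z$. Hence
$\lambda=\lambda_++\lambda_-$ is non--zero, and $(\alpha,\lambda)\le0$ for every
root of $\fq_z$.

Since $\ft$ acts linearly on $\fs^\pm$, the restriction of $\lambda_\pm$ to $\ft$
is the trace on $\fs^\pm$. These two $\fk$--modules are dual, so
$\lambda|_\ft=0$. The proper parabolic subalgebra defined by
$(\alpha,\lambda)\le0$ is therefore $\tau$--stable. It contains $\fq_z$, which is
a contradiction.
\end{proof}

\topic{The general construction.}

Now let $G_0$ and the dual pair $(\gamma,\kappa)$ be arbitrary, and fix $z\in M$.
Let $R$ be the parabolic subgroup whose Lie algebra $\fr$ is generated by $\fq_z$
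and $\tau\fq_z$. This is the fundamental reduction of \cite{AMN}. The algebra
$\theta\fr=\theta\tau\fr$ is opposite to $\fr$. So $\fl=\fr\cap\theta\fr$ is the
Lie algebra of a Levi subgroup $L\subset R$. It contains $\fh$ and is stable under
$\tau$ and $\theta$. Moreover $\fk+\fr=\fg$, and $K\cap R=K\cap L$ is the
complexification of $K_0\cap L$.

Write $[\fl_0,\fl_0]=\bigoplus\fg_{j,0}$ as a sum of simple ideals, with
corresponding connected groups $G_j$, $G_{j,0}$, $K_j$ and $K_{j,0}$. The fiber of
$Z\to G/R$ through $z$ is a product
\[
F=Rz=\prod F_j
\]
of flag manifolds of the $G_j$. Each coordinate $z_j$ of $z$ is a Matsuki point,
and it is fundamental by the minimality of $\fr$. Put
\[
M_F=\prod K_{j,0}z_j,\qquad \gamma_F=\prod G_{j,0}z_j,\qquad
\kappa_F=\prod K_jz_j .
\]
Let $I$ be the set of $j$ for which $z_j$ is of holomorphic type, say of rank
$r_j$. We have an $L$--equivariant bundle $\pi:F\to\prod_{j\in I}Y_j$ whose fibers
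are flag manifolds. For $O=M,\gamma,\kappa$ define
\[
V=\prod_{j\in I}\fs_j^+,\qquad V_O=\prod_{j\in I}V_O^{r_j},\qquad
\wh O_F=\pi^{-1}(V_O).
\]
Then $\wh O_F$ is connected and contains $O_F$. If $I$ is empty, then $V=0$ and
$\wh O_F=F$.

Let $J_0$ be the stabilizer of $M_F$ in $K_0\cap L$. It is an open subgroup, and
its index is the number of components of $M\cap F$. Let $J\subset K\cap L$ be its
complexification. By Lemma \ref{label}, no element of $J_0$ interchanges $\fs_j^+$
and $\fs_j^-$ for $j\in I$. Hence $J$ acts linearly on $V$. The descriptions
following \eqref{strata} show that $J_0$ preserves $V_M$ and $V_\gamma$, and that
$J$ preserves $V_\kappa$. Define
\begin{equation}\label{omega}
\begin{gathered}
\Omega=K\times_J\pi^{-1}(V),\qquad \cA=K\times_JV,\\
\varpi:\Omega\to Z,\ [k,y]\mapsto ky,\qquad
\Pi:\Omega\to\cA,\ [k,y]\mapsto[k,\pi(y)].
\end{gathered}
\end{equation}
The space $K/J$ is a finite cover of the open $K$--orbit in $G/R$, so $\Omega$ is
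a finitely sheeted domain over $Z$. Since $J$ is reductive, $\cA$ is a smooth
affine variety. The map $\Pi$ is a bundle with compact connected fibers. Our
candidates are the following subsets of $\Omega$:
\begin{equation}\label{hats}
\wh M=K_0\times_{J_0}\wh M_F,\qquad
\wh\gamma=K_0\times_{J_0}\wh\gamma_F,\qquad
\wh\kappa=K\times_J\wh\kappa_F .
\end{equation}
They are connected unions of $\Pi$--fibers, and $\wh M=\wh\gamma\cap\wh\kappa$ by
\eqref{strata}.

\begin{lem}\label{embed}
The map $\varpi$ carries $K_0\times_{J_0}M_F$, $K_0\times_{J_0}\gamma_F$ and
$K\times_J\kappa_F$ diffeomorphically onto $M$, $\gamma$ and $\kappa$.
\end{lem}

\begin{proof}
The three maps are immersions, so it suffices to show that they are bijective.
Surjectivity is clear for $M$ and $\kappa$. For $\gamma$ it follows from
$G_0=K_0(G_0\cap R)^0$, since the radical of $R$ acts trivially on $F$.

Suppose that $kO_F$ meets $O_F$, with $k\in K_0$, or $k\in K$ when $O=\kappa$. Then
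$k\in K\cap R=K\cap L$. In the case of $\kappa$ we may change $k$ by an element of
$(K\cap L)^0\subset J$. So in all cases we may assume $k\in K_0\cap L$. Then $k$
permutes the orbits of $\prod K_{j,0}$, $\prod G_{j,0}$ and $\prod K_j$ on $F$, and
it preserves the set of Matsuki points. Hence $kO_F=O_F$. The Matsuki points of
$O_F$ form $M_F$, so $k\in J_0$. This proves injectivity.
\end{proof}

From now on we regard $O$ as a subset of $\wh O$.

\begin{prop}\label{separate}
Let $O$ be $M$, $\gamma$ or $\kappa$, and let $a\in\cA\setminus\Pi(\wh O)$. There is
a regular function $f$ on $\cA$ with $\re f<\re f(a)$ on $\Pi(\wh O)$. In
particular $\wh O$ satisfies {\rm (E2)}.
\end{prop}

\begin{proof}
The set $\Pi(\wh\kappa)$ is a closed subvariety, which settles the case of
$\kappa$. The case of $M$ follows from the other two. So let $O=\gamma$.

The ring $\C[K/J]$ consists of the $K_0$--finite functions on $K_0/J_0$. Choose
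generators $x_1,\dots,x_d$ that are real there. They embed $K/J$ in $\C^d$, with
$K_0/J_0\subset\R^d$. Let $b\in K/J$ be the image of $a$, and put
$q=\sum(x_i-\re b_i)^2$. If $b\notin K_0/J_0$, take $f=-q$.

Otherwise we may translate by $K_0$ and assume that $a=[1,y]$ with
$y\notin V_\gamma$. For some $j\in I$ we then have $t_1(y_j)>1$, or else
$t_1(y_j)=t_{r_j+1}(y_j)=1$. After a further translation $y_j=\sum t_i(y_j)e_i$.
Apply (H3) with $i=1$ in the first case and $i=r_j+1$ in the second. This gives a
linear form $\ell$ on $V$ with $\re\ell<\re\ell(y)$ on $V_\gamma$.

Let $\mathfrak m_0$ be a complement to $\fk_0\cap\fl$ in $\fk_0$. Since $K/J$ is
affine, the bundle dual to $\cA\to K/J$ has a regular section with any prescribed
$1$--jet at $b$. So there is a regular function $f_0$ on $\cA$ with
\[
f_0[\exp\xi,v]=\ell(v)+O(\|\xi\|^2\|v\|)\qquad(\xi\in\mathfrak m_0\text{ small}).
\]
On $K_0/J_0$ the function $q$ is positive except for a non--degenerate zero at $b$.
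The set $V_\gamma$ is bounded. Hence $f=f_0-cq$ has the required property for large
$c$.

Finally $(\Pi,\varpi)$ embeds $\Omega$ as a closed submanifold of $\cA\times Z$.
So $\Omega$ and its subdomains $\{f\circ\Pi\ne f(a)\}$ are locally Stein over $Z$.
Their intersection is $\wh O$.
\end{proof}

\section{The Method of Inward Paths}\label{paths}

\begin{defn}
A smooth path $z_t$ in $Z$, $0\le t<T\le\infty$, is {\it inward} if for each $t$
there is $E\in\fk\cap\fq_{z_t}$ with $\dot z_t=-[E,E^*]\cdot z_t$.
\end{defn}

Up to normalization, $[E,E^*]$ represents a value of the Levi form of the orbit
$K_0z_t$. So the next lemma is an invariant version of Lewy's extension argument.

\begin{lem}\label{inward}
Let $X$ be a $K_0$--domain and let $z_t$ be an inward path with a limit $z_T$. For
every $x\in p^{-1}(z_0)$ the path has a lift on $[0,T]$ starting at $x$.
\end{lem}

\begin{proof}
Let $x_t$ be the lift on its maximal interval and put $u=-\log\delta$. By (G2) it
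suffices to show that $u(x_t)$ is non--increasing. Fix $t>0$ and the corresponding
$E$. For small $\zeta\in\C$ the Campbell--Hausdorff formula gives
\[
\exp(\zeta E^*)\exp(-\bar\zeta E)
=\exp(\zeta E^*-\bar\zeta E)\,
\exp\bigl(\tfrac12|\zeta|^2[E,E^*]+O(|\zeta|^3)\bigr).
\]
Here $\exp(-\bar\zeta E)$ fixes $x_t$, and the first factor on the right is in
$K_0$. Since $u$ is invariant and locally Lipschitz,
\[
u(\exp(\zeta E^*)x_t)=u(x_{t-h})+o(h),\qquad h=\tfrac12|\zeta|^2 .
\]
The left side is subharmonic in $\zeta$. Its mean over a circle is thus at least
$u(x_t)$, so $u(x_t)\le u(x_{t-h})+o(h)$. Hence the locally Lipschitz function
$u(x_t)$ has derivative $\le0$ wherever it is differentiable.
\end{proof}

Our first application uses inward paths to reach Cayley transforms of a Matsuki
point.

\begin{prop}\label{dichotomy}
Let $X$ be a $K_0$--domain over $Z$ that contains no rational curve. If $z\in p(X)$
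is a fundamental Matsuki point, then $z\in\overline{G_0z_*}$ for some $K$--fixed
point $z_*\in Z$.
\end{prop}

\begin{proof}
We begin with a remark. Let $C\subset Z$ be a rational homogeneous complex
submanifold which is an orbit of a connected subgroup of $K_0$ and which meets
$p(X)$. Then $\delta$ is locally constant on $p^{-1}(C)$, so $C$ lifts to $X$. Since
$X$ has no rational curve, $C$ is a point.

Choose $\fh=\ft+\fa\subset\fq_z$ as in \S\ref{candidates}. We argue by induction on
$\dim\fa$. There are $\beta\in i\ft_0$ and $\nu\in\fa_0$ such that the roots of
$\fq_z$ are those with $\alpha(\beta+\nu)\ge0$. If $\nu=0$, then $\fk\cap\fq_z$ is
parabolic in $\fk$, and $K_0z=Kz$ is a flag manifold. By the remark it is a point,
and we take $z_*=z$.

Let $\nu\ne0$. The roots that are non--negative on $\nu$ define a proper
$\tau$--stable parabolic subalgebra, which cannot contain $\fq_z$. So there is a
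root $\alpha$ with
\[
\alpha(\beta+\nu)\ge0\quad\text{and}\quad\alpha(\nu)<0 .
\]
Then $\alpha(\beta)>0$ and $(\theta\alpha)(\beta+\nu)=\alpha(\beta-\nu)>0$. For a
non--zero $e\in\fg_\alpha$, the vector $E=e+\theta e$ therefore lies in
$\fk\cap\fq_z$. It is a non--zero $\ft$--weight vector of weight $\alpha|_\ft$. Put
$\mu=\theta\alpha-\alpha$. Then
\[
[E,E^*]\equiv W\pmod\ft,\qquad
W=[e,\theta e^*]+[\theta e,e^*]\in i\fk_0\cap(\fg_\mu+\fg_{-\mu}).
\]
Here $W=0$ if $\mu$ is not a root. Since $\mu|_\ft=0$, the element $W$ commutes with
$\ft$. Define
\[
z_t=\exp(-tW)z,\qquad E_t=\Ad(\exp(-tW))E .
\]
Then $\ft+\C E_t\subset\fk\cap\fq_{z_t}$, and $E_t$ again has weight $\alpha|_\ft$.

\smallskip
{\it We claim that $[E_t,E_t^*]\notin\ft$ whenever $z_t\in p(X)$.} Suppose that
$\eta=[E_t,E_t^*]\in\ft$. From $\langle\beta,\eta\rangle=\alpha(\beta)\|E_t\|^2$ we get
$\eta\ne0$. From $\|\eta\|^2=\alpha(\eta)\|E_t\|^2$ we then get $\alpha(\eta)>0$. So
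$E_t$, $\eta$ and $E_t^*$ span a $*$--stable copy of $\mathfrak{sl}_2$ in $\fk$, and
$E_t,\eta\in\fq_{z_t}$.

The eigenvalues of $\ad\beta$ on $\fk\cap\fq_z\subset\fq_z\cap\theta\fq_z$ are
non--negative. The same holds on $\fk\cap\fq_{z_t}$, because $[W,\beta]=0$. Hence
$E_t^*\notin\fq_{z_t}$. The orbit of this $SL_2$ through $z_t$ is thus a projective
line on which a subgroup of $K_0$ is transitive. This contradicts the remark and
proves the claim.

\smallskip
At $t=0$ the claim says that $W\ne0$, so $\mu$ is a real root. Consider the
subalgebra spanned by $\fh$ and the root spaces for the roots in
$\R\alpha+\R\theta\alpha$. It contains $E_t$ and $E_t^*$, and its only roots that
vanish on $\ft$ are $\pm\mu$. As $[E_t,E_t^*]$ commutes with $\ft$, it lies in
\[
\fk\cap(\fh+\fg_\mu+\fg_{-\mu})=\ft\oplus\C W .
\]
Thus $[E_t,E_t^*]\equiv c(t)W\pmod\ft$, where $c$ is real and continuous and
$c(0)=1$. As long as $c(t)>0$, the vector $c(t)^{-1/2}E_t$ shows that $z_t$ is
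inward. If $c$ had a first zero $T>0$, then Lemma \ref{inward} would give
$z_T\in p(X)$, contrary to the claim. So $z_t$ is inward on $[0,\infty)$.

Let $G[\mu]$ be the three--dimensional subgroup for $\mu$. Its real form has Lie
algebra $\mathfrak{sl}_2(\R)$. Since $\mu(\beta+\nu)=-2\alpha(\nu)>0$, the orbit
$G[\mu]z$ is a projective line, and $z$ lies on its real circle. The element $iW$
generates the rotations of that circle. So $z_t$ converges to the center $z_\infty$ of
one of the two hemispheres. Therefore $z\in\overline{G_0z_\infty}$, and in particular
$z_\infty$ is fundamental.

By Lemma \ref{inward}, $z_\infty\in p(X)$. Its isotropy algebra contains the Cartan
subalgebra $\ker\mu\oplus\C W$. This is stable under $\tau$ and $\theta$, and it meets
$\fs$ in dimension $\dim\fa-1$. The induction hypothesis applies to $z_\infty$ and
completes the proof.
\end{proof}

Our second application fills in the set $V_M^r$. This set occurs as a polynomial hull
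in \cite{KZ}.

\begin{lem}\label{fill}
Let $\fg_0$ be simple of Hermitian type and let $o_r\in Y$ be fundamental. If $X$ is a
$K_0$--domain over $Y$, then every $x\in p^{-1}(o_r)$ lies on a section over $V^r_M$.
\end{lem}

\begin{proof}
Fix $i\le r$. If $r<n$, choose a root $\alpha$ of $\fk$ that restricts to
$\frac12(\psi_i-\psi_n)$. If $r=n$, then $\cB$ is not of tube type, because $o_n$ is
fundamental. In that case choose $\alpha$ with restriction $\frac12\psi_i$. By (H2) no
$\alpha+\psi_j$ with $j\le r$ is a root. So a root vector $E\in\fg_\alpha$ annihilates
$e_1,\dots,e_r$.

For $j\le r$ we have $\alpha(H_j)=0$ if $j\ne i$, and $\alpha(H_i)=1$. Hence $[E,E^*]$
multiplies $e_i$ by a positive number and annihilates the other $e_j$, $j\le r$. In the
cube
\[
C=\Bigl\{\sum_{j\le r}c_je_j:\ 0\le c_j\le1\Bigr\}
\]
every path along which one coordinate is $e^{-t}$ and the others are constant is
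therefore inward. Apply Lemma \ref{inward} and (L2) to one coordinate after another.
This gives a section $\sigma$ over $C$ with $\sigma(o_r)=x$.

We extend it to $V_M^r=K_0C$ by $\sigma(kv)=k\sigma(v)$. The connected group $K_0$
fixes $\sigma(0)$, since $p^{-1}(0)$ is discrete. If $kv=k'v'$, then $k\sigma(tv)$ and
$k'\sigma(tv')$, $0\le t\le1$, lift the same path and agree at $t=0$. So the extension
is well defined. It is continuous because $K_0\times C\to V_M^r$ is a quotient map.
\end{proof}

The two applications combine to give the result of this section.

\begin{thm}\label{fiber}
Let $z\in Z$ be any Matsuki point and let $X$ be a $K_0$--domain over $Z$. Then every
$x\in p^{-1}(z)$ lies on a section over $\wh M_F$.
\end{thm}

\begin{proof}
First let $\fg_0$ be simple and $z$ fundamental, so that $F=Z$. Write
$X=X'\times_{Z'}Z$ as in Proposition \ref{reduce}. If $Z'$ is a point, then $X=Z$ and we
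are done.

Otherwise the image $z'\in Z'$ of $z$ is a fundamental Matsuki point. By Proposition
\ref{dichotomy} it lies in $\overline{G_0z_*}$, where $\fk\subset\fq_{z_*}\ne\fg$. Then
$\fq_{z_*}\cap\fs$ is a proper non--zero $\fk$--submodule of $\fs$. So $\fg_0$ is
Hermitian and $\fq_{z_*}=\fk+\fs^-$ for some labeling. Thus $Z'=Y$ and
$z'\in\overline\cB$, and $z$ is of holomorphic type. By Lemma \ref{label} the map
$Z\to Z'$ and the labeling are those that define $\wh M_F$. After translating by $K_0$
we have $z'=o_r$. Lemma \ref{fill} gives a section of $X'$ over $V^r_M$, and we pull it
back to $X$.

In general $\wh M_F=\prod\wh M_j$, where $\wh M_j\subset F_j$ is the set just treated. A
component of the preimage in $X$ of a slice of $F$ parallel to $F_j$ is a
$K_{j,0}$--domain over $F_j$. Suppose that we have a section over
\[
\wh M_1\times\dots\times\wh M_{j-1}\times\{z_j\}\times\{z_{j+1}\}\times\cdots .
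\]
The case above extends it over $\wh M_j$ in each such slice, and the extensions fit
together by (L2). Induction on $j$ gives the section over $\wh M_F$.
\end{proof}

\section{Envelopes and Duality}\label{results}

\begin{thm}\label{main}
Let $G_0$ be any connected real form of $G$, let $Z$ be any flag manifold of $G$, and
let $(\gamma,\kappa)$ be a dual pair of orbits with $M=\gamma\cap\kappa$. The envelopes
of $M$, $\gamma$ and $\kappa$ are the sets $\wh M$, $\wh\gamma$ and $\wh\kappa$ of
\eqref{hats}. In particular $\wh M=\wh\gamma\cap\wh\kappa$.
\end{thm}

\begin{proof}
Proposition \ref{separate} gives (E2), so we prove (E1). Let $X$ be locally Stein, with
a section $s$ over $O$. Put $(H,H')=(K_0,J_0)$ if $O$ is $M$ or $\gamma$, and
$(H,H')=(K,J)$ if $O=\kappa$. It suffices to find a lift $\sigma$ of
\[
H\times\wh O_F\to Z,\qquad(h,y)\mapsto hy,
\]
with $\sigma(1,z)=s(z)$. Indeed (L1) then gives $\sigma(h,y)=s(hy)$ on $H\times O_F$.
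For $k\in H'$ the lifts $\sigma(hk,y)$ and $\sigma(h,ky)$ agree on that set, and hence
everywhere. So $\sigma$ descends to $\wh O$ and extends $s$.

\smallskip
{\it The orbit $M$.} By Lemma \ref{symmetrize} we may replace $X$ by a $K_0$--domain.
Theorem \ref{fiber} gives a section $s'$ over $\wh M_F$ through $s(z)$. Put
$\sigma(k,y)=ks'(y)$.

\smallskip
For the other two orbits let $\Gamma=K$ or $\Gamma=G_0$, so that $O=\Gamma z$. For
$g\in\Gamma$, the domain $g^{-1}p:X\to Z$ has the section $m\mapsto s(gm)$ over $M$.
Apply the first case to each of these domains and use (L2). We obtain a lift
\[
\Sigma:\Gamma\times\wh M_F\to X\quad\text{of}\quad(g,y)\mapsto gy,
\qquad\Sigma(g,z)=s(gz).
\]

\smallskip
{\it The orbit $\kappa$.} The centers of the $K_j$, $j\in I$, contain a one--parameter
group $a_t$ that acts on $V$ as $e^{-t}$. For $y\in\wh\kappa_F$, the $t\ge0$ with
$a_ty\in\wh M_F$ form a half--line. On it $\Sigma(ka_t^{-1},a_ty)$ moves continuously in
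the discrete set $p^{-1}(ky)$, so it is constant. Call this value $\sigma(k,y)$. Locally
in $y$ a single $t$ can be used. So $\sigma$ is continuous, and $\sigma(1,z)=s(z)$.

\smallskip
{\it The orbit $\gamma$.} Put $\cB=\prod_{j\in I}\cB_j$ and $G_F=\prod_{j\in I}G_{j,0}$.
Let $A_0N_0$ be the solvable factor of an Iwasawa decomposition of $G_F$. It is simply
transitive on $\cB$. So each of its orbits in $\pi^{-1}(\cB)$ meets each fiber of $\pi$
over $\cB$ exactly once, and
\[
A_0N_0\times\pi^{-1}(0)\to\pi^{-1}(\cB)
\]
is a diffeomorphism. These orbits are the simplest case of the Schubert slices of
\cite{HW}. On $U_0=K_0\times\pi^{-1}(\cB)$ we can thus define a lift by
$\sigma(k,gy)=\Sigma(kg,y)$ for $g\in A_0N_0$ and $y\in\pi^{-1}(0)$.

The set $\pi^{-1}(V_M\cap\cB)$ is connected. So (L1) gives
\begin{equation}\label{compare}
\sigma(k,gy)=\Sigma(kg,y)\qquad
(k\in K_0,\ g\in G_F,\ y\in\pi^{-1}(V_M\cap\cB)).
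\end{equation}
Every point of $K_0\times\wh\gamma_F$ has the form $(k,gy)$ with $g\in G_F$ and
$y\in\wh M_F$. Let $\iota$ be the local inverse of $p$ at $\Sigma(kg,y)$. Since $\cB$ is
convex, $(k,gy)$ has arbitrarily small neighborhoods $U$ in $K_0\times F$ with $U\cap U_0$
connected.

Now $\pi^{-1}(V_M\cap\cB)$ is dense in $\wh M_F$. By \eqref{compare} and the continuity of
$\Sigma$, we have $\sigma(k',y')=\iota(k'y')$ at some point of $U\cap U_0$. By (L1) this
holds on all of $U\cap U_0$. As $U_0$ is dense in $K_0\times\wh\gamma_F$, these local
formulas extend $\sigma$ continuously to that set. The value at $(1,z)$ is
$\Sigma(1,z)=s(z)$.
\end{proof}

\begin{cor}\label{functions}
Let $O$ be $M$, $\gamma$ or $\kappa$.
\begin{itemize}
\item[\rm(1)] Meromorphic functions defined near $O$ continue to a neighborhood of
$\wh O$ in $\Omega$. So do holomorphic sections, defined near $O$, of any holomorphic
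vector bundle on $Z$.
\item[\rm(2)] The germs of holomorphic functions along $O$ are exactly the pull--backs of
those along $\Pi(\wh O)\subset\cA$. Each point of $\Omega\setminus\wh O$ is a pole of a
meromorphic function on $\Omega$ that is holomorphic near $\wh O$.
\item[\rm(3)] Every function holomorphic near $M$ is, on some neighborhood of $M$, a
uniform limit of pull--backs of regular functions on $\cA$.
\end{itemize}
\end{cor}

\begin{proof}
Statement (1) follows from (E1), as explained in \S\ref{basics}. Holomorphic functions near
$\wh O$ descend to $\cA$, because $\Pi$ is a bundle with compact connected fibers. The poles
in (2) are those of $1/(f-f(a))$, with $f$ from Proposition \ref{separate}. The functions
$e^f$ show that the compact set $\Pi(\wh M)$ is holomorphically convex in $\cA$. So (3)
follows from the Oka--Weil theorem.
\end{proof}

\begin{cor}\label{liouville}
The following conditions on a dual pair are equivalent.
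\begin{itemize}
\item[\rm(a)] Every holomorphic function on a connected neighborhood of $M$ is constant.
\item[\rm(b)] The same holds for $\gamma$.
\item[\rm(c)] The same holds for $\kappa$.
\item[\rm(d)] Every $K$--stable prime divisor of $Z$ contains $\kappa$.
\item[\rm(e)] The point $z\in M$ is fundamental, and none of its coordinates $z_j$ is of
holomorphic type.
\end{itemize}
When they hold, every meromorphic function near $M$ is rational, and every holomorphic
section near $M$ of a holomorphic vector bundle on $Z$ extends to $Z$.
\end{cor}

\begin{proof}
Condition (e) says that $\cA$ is a point. In that case all three envelopes equal $Z$. This
gives (a), (b), (c) and the last assertion. If (e) fails, the regular functions on $\cA$
violate (a), (b) and (c).

The implication from (c) to (d) is as in \cite{U}. A $K$--stable prime divisor $D$ that does
not contain $\kappa$ is disjoint from it. A translate $gD\ne D$ is linearly equivalent to
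$D$, and so gives a non--constant rational function with poles only on $D$.

Finally suppose that (e) fails. If $R\ne G$, consider the open set $K/(K\cap L)$ in $G/R$.
If $R=G$, consider $V\subset\prod_{j\in I}Y_j$. In both cases we have a $K$--stable affine
open subset of a projective manifold of positive dimension, and it contains the image of
$\kappa$. Its complement is a non--empty divisor. A component of the preimage of this divisor
in $Z$ violates (d).
\end{proof}

\begin{remk}
There is no bound on the number of sheets. Let $G_0=SL_{4m+1}(\R)$ act on flags of dimensions
$2,4,\dots,4m$. Choose $z$ so that its members of dimension $4i$ are the standard
$\C^{4i}$, and the others define isotropic planes in the successive quotients $\C^4$. Then
$R$ is the stabilizer of the $\C^{4i}$. There are $m$ factors $\mathfrak{sl}_4(\R)$, none of
them Hermitian. We have $K_0\cap L\cong O(4)^m$ and $J_0=SO(4)^m$. Hence
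$\wh M=K_0\times_{J_0}F$ is a $2^m$--fold cover of its image in $Z$. The case $m=1$ is the
example of the Introduction.
\end{remk}

\end{document}
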